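\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\loops}{loops}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\comp}{comp}
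\DeclareMathOperator{\val}{val}

\title{Total variation thresholds for products of Gaussian matrices\\ and Gaussian tensor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian tensor network is formed by placing independent standard Gaussian tensors at the vertices of a graph and contracting them along its edges. We determine when the result can be distinguished from a tensor with independent Gaussian entries. Let $N$ be the number of entries of the result, and let $D$ be the smallest product of bond dimensions across a cut of the graph. For every network with a bounded number of vertices, we show that the total variation distance between the two laws has order $\min\{1,N/D\}$, and that a quartic polynomial distinguishes them once $N\gg D$. For a $p\times q$ product of any number of Gaussian matrices with inner dimensions $d_i$, we show that the distance is $\min\{1,pq\sum_i d_i^{-1}\}$ up to absolute constants. This closes the gap between the bounds of Li and Woodruff~(2021) and gives the exact dependence on depth. Our bounds for general networks lose only a polynomial factor in the number $m$ of vertices, and they extend to arbitrary linear measurements: however large $N$ is, any $k$ of these are jointly close to Gaussian once $D\ge k\cdot\mathrm{poly}(m,\log k)$. The main new tool is an inequality that bounds the weight of every Wick diagram in terms of the minimum cut, proved using flags of subspaces over $\mathbb F_2$.
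\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

Let $G_1\in\R^{p\times d}$ and $G_2\in\R^{d\times q}$ be independent matrices with i.i.d.\ standard Gaussian entries. Their product is a sum of $d$ independent rank-one matrices. By the central limit theorem, for fixed $p$ and $q$ we therefore have
\[
d^{-1/2}G_1G_2\Rightarrow G\qquad\text{as }d\to\infty,
\]
where $G\in\R^{p\times q}$ again has i.i.d.\ standard Gaussian entries. One would like to know for how long limit theorems of this kind survive when the output is allowed to grow. The answer is known in total variation (TV) distance for several classical ensembles. An $n\times n$ Wishart matrix with $d$ degrees of freedom is asymptotically Gaussian exactly when $d\gg n^3$~\cite{JL,BDER}, and a $p\times q$ block of a $d\times d$ Haar orthogonal matrix exactly when $d\gg pq$~\cite{JM,Stewart}. See~\cite{Meyer} for a recent non-asymptotic bound in the Wishart case, \cite{BBH} for subsets of the entries of Wishart matrices, and~\cite{Mikulincer,DK} for sums of independent rank-one tensors.

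\subsection{Testing for products of Gaussian matrices}

Li and Woodruff~\cite{LW} asked this question for products
\begin{equation}\label{eq:product}
T=(d_1\cdots d_{m-1})^{-1/2}\,G_1G_2\cdots G_m\in\R^{p\times q}
\end{equation}
of independent Gaussian matrices with inner dimensions $d_1,\dots,d_{m-1}$. Taking $d_1=d_{m-1}$, they showed that $T$ is close to $G$ in TV distance if all $d_i\ge Cpq$, for a large enough $C$ depending on $m$. In the other direction, for constant $m$, they showed that the distance is bounded away from zero if some $d_i$ is less than a constant times
\[
\max\{p,q\}^{1/2}\min\{p,q\}^{3/2}.
\]
The two conditions match when $p\asymp q$ and $m$ is constant. In general they differ by the square root of the aspect ratio, and they do not determine the role of the depth $m$. To our knowledge, both questions have remained open.

\subsection{Tensor networks and the minimum cut}

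A matrix product is the contraction of tensors along a path. Contracting along other graphs gives \emph{tensor networks}, which include tensor trains (matrix product states), tensor rings, and projected entangled pair states. Random tensor networks are used as models of entangled quantum states~\cite{HNQTWY,Hastings,LPG} and as structured substitutes for Gaussian sketching matrices~\cite{RR,MS}. In both settings, one wants to know how much the network resembles an unstructured Gaussian tensor. Those works study particular observables, such as entropies, singular values, correlations, and norms, and cuts in the graph govern many of their answers. We are not aware of earlier sharp results on the TV distance, which accounts for all observables at once, for general networks.

Two simple approaches lose polynomial factors. Merging adjacent vertices one pair at a time requires a single bond to be larger than the whole merged tensor. This is impossible already on a ring with equal bonds. Alternatively, the output is Gaussian conditionally on all but one of the tensors, so one may compare its conditional covariance with the identity. For a matrix product state on qubits with $N$ amplitudes, this requires a bond dimension of order at least $N^2$. We will see that the truth is $N^{1+o(1)}$.

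\subsection{Summary of contributions}

Our first result identifies the threshold for every graph. If the output has $N$ entries and the minimum cut has dimension $D$, then the TV distance has order $\min\{1,N/D\}$ when the number $m$ of vertices is bounded (Theorems~\ref{thm:upper} and~\ref{thm:lower}). An explicit quartic test attains the threshold, so there is no statistical-to-computational gap. When $m$ grows and $D$ exceeds a fixed power of $m$, we locate the threshold up to a factor polynomial in $m$.

Our second result settles the problem of~\cite{LW} for all shapes and depths, with absolute constants (Theorem~\ref{thm:product}). Our third covers networks whose output is far too large to be Gaussian. It shows that the output still looks Gaussian on every fixed subspace of dimension up to $D/\mathrm{poly}(m,\log D)$ (Theorem~\ref{thm:measurements}).

The analytic outline of our upper bounds on distances is that of De and Kunisky~\cite[Section~5.1]{DK}; see also~\cite{NP,Fathi} for higher-order Stein identities. One expands the error in Stein's identity to high order, removes the derivatives from the test function, and deduces a bound on the Fisher information. In~\cite{DK} the terms of the expansion are small because the observation is a sum of independent summands. A general tensor network has no such structure. We replace it with two combinatorial estimates, a cut inequality for Wick diagrams (Lemma~\ref{lem:cut}) and a bound on sums of diagrams (Lemma~\ref{lem:sum}).

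\subsection{AI methodology}

The proofs and text of this paper were produced by an AI system. They have not been formally verified.

\section{Main results}

\subsection{Formal setup of testing for tensor networks}

\begin{definition}[Gaussian tensor network]\label{def:network}
Fix an integer $m\ge2$, an \emph{open dimension} $n_v\ge1$ for each $v\in[m]$, and a \emph{bond dimension} $d_e\ge1$ for each pair $e\in\binom{[m]}2$. Let $G_1,\dots,G_m$ be independent tensors with i.i.d.\ standard Gaussian entries, where $G_v$ is indexed by $[n_v]\times\prod_{e\ni v}[d_e]$. The associated \emph{Gaussian tensor network} is
\[
T_{i_1,\dots,i_m}\coloneqq\Big(\prod_e d_e\Big)^{-1/2}\sum_{b\in\prod_e[d_e]}\ \prod_{v=1}^m G_v\big(i_v,(b_e)_{e\ni v}\big).
\]
We view $T$ as a vector in $\R^N$, where $N\coloneqq\prod_v n_v$, and write $\P\coloneqq\Law(T)$ and $\Q\coloneqq\mathcal N(0,I_N)$.
\end{definition}
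\noindent
A missing edge corresponds to $d_e=1$, and a vertex without an open index to $n_v=1$. The vector $T$ is symmetric and has covariance $I_N$.

\begin{definition}[Minimum cut]
For $\varnothing\ne A\subsetneq[m]$, set $d(A)\coloneqq\prod_{u\in A,\,v\notin A}d_{\{u,v\}}$. The \emph{minimum cut dimension} is $D\coloneqq\min_A d(A)$.
\end{definition}
\noindent
Throughout, $c,C>0$ are absolute constants that may change between appearances. Any other dependence is shown by subscripts.

\subsection{General networks: The threshold is the minimum cut}

\begin{theorem}[Upper bound on the distance]\label{thm:upper}
Every Gaussian tensor network satisfies
\[
\TV(\P,\Q)\le\dH(\P,\Q)\le m^C\,\frac ND,
\]
where $\dH$ is the Hellinger distance.
\end{theorem}
\noindent
In particular, $T/\|T\|$ is within the same distance of a uniformly random unit vector.

To describe the matching test, fix a set $A$ with $d(A)=D$. Put $a\coloneqq\prod_{v\in A}n_v$ and $b\coloneqq N/a$, view $y\in\R^N$ as an $a\times b$ matrix, and define
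\begin{equation}\label{eq:U}
U(y)\coloneqq\frac1N\Big(\tr\big((yy^\top)^2\big)-2(a+b+1)\|y\|^2+ab(a+b+1)\Big).
\end{equation}
This is a centered count of four-cycles, of the kind used for Wishart matrices in~\cite{BBH}. It can be evaluated with $O(N^{3/2})$ arithmetic operations.

\begin{theorem}[Lower bounds and polynomial tests]\label{thm:lower}
The following hold for every Gaussian tensor network.
\begin{enumerate}
\item $\TV(\P,\Q)\ge c_m\min\{1,N/D\}$.
\item If $N\ge D$, then the test that rejects $\Q$ when $|U(y)|>\sqrt{N/D}$ has both error probabilities at most $Cm(D/N)^{1/(8m)}$.
\item If $D\ge m^C$ and $N\ge m^CD$, then $\TV(\P,\Q)\ge1/4$. This is witnessed by thresholding a polynomial of degree four.
\end{enumerate}
\end{theorem}
\noindent
Thus, for bounded $m$, the distance tends to zero if and only if $N/D\to0$, and it tends to one if $N/D\to\infty$. For growing $m$, our results leave a window of width polynomial in $m$, and the third part does not cover $D<m^C$. This is still enough to find the threshold in the following standard example.

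\begin{corollary}[Matrix product states]\label{cor:mps}
Take a path on $m\to\infty$ vertices, with all open dimensions equal to $2$ and bond dimension $\chi$ on each edge of the path. If $\chi\ge m^C2^m$, then $\TV(\P,\Q)\to0$. If $\chi\le m^{-C}2^m$, then $\TV(\P,\Q)\ge1/4$ for all large $m$.
\end{corollary}
\noindent
Here $N=2^m$ and $D=\chi$, so the theorems apply directly unless $\chi<m^C$. In that case the middle flattening of $T$ has rank at most $\chi<2^{\lfloor m/2\rfloor}$, and the distance is one. We note that bond dimension $2^{\lfloor m/2\rfloor}$ already suffices to represent every tensor. Looking Gaussian takes roughly the square of this.

\subsection{Matrix products of arbitrary depth}

For matrix products we can remove all dependence of the constants on $m$.

\begin{theorem}[Products of Gaussian matrices]\label{thm:product}
For all $m\ge2$ and all positive integers $p,q,d_1,\dots,d_{m-1}$, the law $\P$ of the product~\eqref{eq:product} satisfies
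\[
c\min\Big\{1,\ pq\sum_{i=1}^{m-1}\frac1{d_i}\Big\}\le\TV(\P,\Q)\le C\min\Big\{1,\ pq\sum_{i=1}^{m-1}\frac1{d_i}\Big\}.
\]
\end{theorem}
\noindent
The upper bound telescopes the case of two factors and is close to the result of~\cite{LW}. The lower bound shows that their sufficient condition is necessary at every aspect ratio, and that the contributions of the layers add up.

\subsection{Linear measurements}

We say that a subspace $\cV\subseteq\R^N$ \emph{has multiplicity $p$} if $p$ divides $n_1$ and $\cV=\R^p\otimes\cV'$, where the factorization $\R^N=\R^p\otimes\R^{N/p}$ comes from splitting the index $i_1$ in two. Every subspace has multiplicity $1$, and $\R^N$ itself has multiplicity $n_1$.

\begin{theorem}[Gaussian marginals]\label{thm:measurements}
Let $\cV\subseteq\R^N$ have dimension $k\ge1$ and multiplicity $p$, and let $\Pi$ be the orthogonal projection onto $\cV$. Let $h\ge2$ be an integer with $k\le(2p)^h$. If $k/D\le(mh)^{-C}$, then
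\[
\dH\big(\Law(\Pi T),\mathcal N(0,I_{\cV})\big)\le Cm^2\,\frac kD.
\]
\end{theorem}
\noindent
For an arbitrary subspace we may take $p=1$ and $h=2+\lceil\log_2k\rceil$. So, for bounded $m$, no fixed collection of $o(D/\log^CD)$ linear measurements can detect the network. When $N\gg D$, a subarray with $\omega(D)$ entries does detect it, by Theorem~\ref{thm:lower}. One may also read $T$ as a sketching matrix with $p$ rows. The theorem then says that $T$ acts on any fixed $q$-dimensional subspace like a Gaussian sketch once $D\ge pq\cdot\mathrm{poly}(m,\log q)$. The factor $m^2$ is optimal, as we show at the end of Section~\ref{sec:pf-lower}.

\section{Notation}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean (Frobenius) norm and inner product of tensors, and $\|\cdot\|_{\op}$ for the operator norm of a matrix. The Hellinger distance $\dH$ is the $L^2$ distance between the square roots of two densities. It satisfies $\TV\le\dH\le\sqrt2$ and the data processing inequality, and $\dH^2$ is jointly convex and is at most the relative entropy.

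We write $\kappa_r\in(\R^N)^{\otimes r}$ for the order-$r$ cumulant tensor of $T$. The Hermite tensors $\cH_r(y)$ are the symmetric tensors with
\[
\exp\big(\langle t,y\rangle-\|t\|^2/2\big)=\sum_{r\ge0}\langle\cH_r(y),t^{\otimes r}\rangle/r!.
\]
For a vector field $f$, the order-$r$ tensor $\nabla^{r-1}f$ has entries $\partial_{i^2}\cdots\partial_{i^r}f_{i^1}$.

We use the following standard facts~\cite{Janson}. If $Z$ is a standard Gaussian vector and $g$ is a scalar or vector-valued function that is either a polynomial or smooth and compactly supported, then Bessel's inequality for the Hermite expansion gives
\begin{equation}\label{eq:bessel}
\|\E\nabla^rg(Z)\|^2\le r!\,\E\|g(Z)\|^2.
\end{equation}
If $F$ is a polynomial of degree $r$ in Gaussian variables, then hypercontractivity gives $\|F\|_{L^4}^2\le3^r\|F\|_{L^2}^2$ and $\|F\|_{L^2}\le C_r\|F\|_{L^1}$.

\section{Moment bounds via cuts and spanning trees}

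In this section we estimate moments and cumulants of all orders in terms of $D$. We first recall how they are expressed as sums over pairings.

\subsection{Pairings and Wick's formula}

Let $\Omega$ be a set of size $2j$. A \emph{pairing} is a perfect matching of $\Omega$, and there are $(2j-1)!!\le j^j$ of them. For pairings $\alpha$ and $\beta$, let $\loops(\alpha,\beta)$ be the number of connected components of $\alpha\cup\beta$, and set $\dist(\alpha,\beta)\coloneqq j-\loops(\alpha,\beta)$.

\begin{definition}[Configurations]
A \emph{configuration} on $\Omega$ is a tuple $\sigma=(\sigma_v)_{v\in[m]}$ of pairings. Its \emph{components} are those of the graph $\bigcup_v\sigma_v$ on $\Omega$, and $\comp(\sigma)$ is their number. Its weight and its tensor $P_\sigma\in(\R^N)^{\otimes\Omega}$ are
\[
w(\sigma)\coloneqq\prod_{e=\{u,v\}}d_e^{-\dist(\sigma_u,\sigma_v)},\qquad
P_\sigma\big((i^x)_{x\in\Omega}\big)\coloneqq\prod_{v}\ \prod_{\{x,y\}\in\sigma_v}\mathbf 1\{i^x_v=i^y_v\}.
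\]
\end{definition}

Apply Wick's formula at each vertex to $2j$ copies of $T$. The sum over the indices of an edge $e=\{u,v\}$ produces $d_e^{\loops(\sigma_u,\sigma_v)}$, and the normalization produces $d_e^{-j}$. Both $w(\sigma)$ and $P_\sigma$ factor over components, so the moment--cumulant formula gives
\begin{equation}\label{eq:wick}
\E\,T^{\otimes2j}=\sum_\sigma w(\sigma)P_\sigma,\qquad
\kappa_{2j}=\sum_{\comp(\sigma)=1}w(\sigma)P_\sigma.
\end{equation}
Odd moments and cumulants vanish. This is the real Gaussian version of the spin model used in~\cite{HNQTWY}; see also~\cite{Hastings}.

\begin{proposition}[Contractions]\label{prop:contraction}
Suppose that several tensors are contracted along pairs of indices, and that each pair joins two different tensors. Then the norm of the result is at most the product of their norms. Consequently, for a configuration $\sigma$ on $[2j]$, vectors $u_x\in\R^N$, and an orthogonal projection $\Pi$ of rank $k$,
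\begin{equation}\label{eq:contraction}
|\langle P_\sigma,u_1\otimes\cdots\otimes u_{2j}\rangle|\le\prod_x\|u_x\|,\qquad
\|\Pi^{\otimes2j}P_\sigma\|\le k^{j/2}.
\end{equation}
\end{proposition}
\begin{proof}
Contracting two tensors along all of their shared indices is a matrix product, and $\|XY\|\le\|X\|\|Y\|$. The first claim follows by induction. The inner product in~\eqref{eq:contraction} is such a contraction of the $u_x$, viewed as tensors with $m$ indices. Likewise, $\langle P_\sigma,\Pi^{\otimes2j}P_\sigma\rangle$ is such a contraction of $2j$ copies of $\Pi$, each having norm $\sqrt k$.
\end{proof}

\subsection{The cut inequality}

\begin{lemma}[Cut inequality]\label{lem:cut}
Every configuration on a set of size $2j$ satisfies
\[
w(\sigma)\le D^{-(j-\comp(\sigma))}.
\]
\end{lemma}
\begin{proof}
Write $\ell=\comp(\sigma)$. Let $L_v\subseteq\mathbb F_2^\Omega$ be the space of functions that are constant on each pair of $\sigma_v$. Then
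\[
\dim L_v=j,\qquad\dim(L_u\cap L_v)=\loops(\sigma_u,\sigma_v),\qquad\dim\bigcap_vL_v=\ell.
\]
Over $\mathbb F_2$ we have $L_v^\perp=L_v$, so $\sum_vL_v=(\bigcap_vL_v)^\perp$ has dimension $2j-\ell$. Put $M_v=L_1\cap\cdots\cap L_v$ and $S_v=L_1+\cdots+L_v$. Refine the chain
\[
M_m\subseteq\cdots\subseteq M_1=L_1=S_1\subseteq\cdots\subseteq S_m
\]
to a complete flag $F_0\subset\cdots\subset F_{2j}$, with $\dim F_t=t$. To any subspace $L$, associate its jump set
\[
J(L)\coloneqq\{t\in[2j]:L\cap(F_t\setminus F_{t-1})\ne\varnothing\}.
\]
We have $|J(L)|=\dim L$, and $J$ preserves inclusions. Hence $J(L_u)\cap J(L_v)\supseteq J(L_u\cap L_v)$, which gives
\begin{equation}\label{eq:jumps}
|J(L_u)\mathbin\triangle J(L_v)|\le2\dist(\sigma_u,\sigma_v).
\end{equation}

We claim that $A_t\coloneqq\{v:t\in J(L_v)\}$ is a nonempty proper subset of $[m]$ whenever $\ell<t\le2j-\ell$.

Suppose first that $\ell<t\le j$. Then $F_t\subseteq L_1$, so $1\in A_t$. For some $v\ge2$ we have $M_v\subseteq F_{t-1}\subset F_t\subseteq M_{v-1}$. It follows that $L_v\cap F_t\subseteq M_v\subseteq F_{t-1}$, so $v\notin A_t$.

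Suppose next that $j<t\le2j-\ell$. Then $L_1\subseteq F_{t-1}$, so $1\notin A_t$. For some $v\ge2$ we have $S_{v-1}\subseteq F_{t-1}\subset F_t\subseteq S_v$. Write an element of $F_t\setminus F_{t-1}$ as $x+y$, with $x\in S_{v-1}$ and $y\in L_v$. Then $y\in F_t\setminus F_{t-1}$, so $v\in A_t$. This proves the claim.

By~\eqref{eq:jumps}, an edge $\{u,v\}$ crosses at most $2\dist(\sigma_u,\sigma_v)$ of the cuts $A_t$. Therefore
\[
D^{2(j-\ell)}\le\prod_{t=\ell+1}^{2j-\ell}d(A_t)\le w(\sigma)^{-2}.\qedhere
\]
\end{proof}

\subsection{Bounds on sums of configurations}

The number of configurations is exponential in $m$, so a direct sum would be too costly for large networks. We avoid this with a packing of spanning trees, a device that Karger~\cite{Karger} used to count near-minimum cuts.

\begin{lemma}[Sum of weights]\label{lem:sum}
Let $1\le\ell\le j$, and suppose that $D\ge m^2j^4$. Summing over configurations on a set of size $2j$, we have
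\[
\sum_{\comp(\sigma)\le\ell}w(\sigma)\le e\,j^j\Big(\frac{m^2j^4}D\Big)^{j-\ell}.
\]
\end{lemma}
\begin{proof}
The edge weights $x_e=\log d_e/\log D$ sum to at least $1$ across every cut. For an integer $t\ge1$, the multigraph with $\lceil2tx_e\rceil$ copies of each $e$ is thus $2t$-edge-connected. By the theorem of Nash-Williams and Tutte~\cite{NW,Tutte}, such a multigraph has $t$ edge-disjoint spanning trees. Choose one of them uniformly and let $t\to\infty$ along a subsequence. We obtain a random spanning tree $\mathcal T$ on $[m]$ with $\Pr[e\in\mathcal T]\le2x_e$ for every $e$.

Set $z=mj^2$, and define $\theta\in(0,1]$ by $D^\theta=z^2$. By Jensen's inequality,
\[
w(\sigma)^\theta=\prod_{e=\{u,v\}}z^{-2x_e\dist(\sigma_u,\sigma_v)}\le\E_{\mathcal T}\prod_{\{u,v\}\in\mathcal T}z^{-\dist(\sigma_u,\sigma_v)}.
\]
For each pairing $\alpha$, the classical identity $\sum_\beta z^{\loops(\alpha,\beta)}=z(z+2)\cdots(z+2j-2)$ gives
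\[
\sum_\beta z^{-\dist(\alpha,\beta)}\le\exp(j^2/z)=e^{1/m}.
\]
Summing over the $\sigma_v$ from the leaves of $\mathcal T$ to its root, we find $\sum_\sigma w(\sigma)^\theta\le e\,j^j$. Finally, Lemma~\ref{lem:cut} gives $w(\sigma)^{1-\theta}\le(z^2/D)^{j-\ell}$ whenever $\comp(\sigma)\le\ell$.
\end{proof}

\subsection{Toolkit for cumulants and polynomials}

Since $\|P_\sigma\|=N^{j/2}$, equation~\eqref{eq:wick} and Lemmas~\ref{lem:cut} and~\ref{lem:sum} give, respectively,
\begin{align}
\|\kappa_{2j}\|&\le j^{jm}\,N^{j/2}D^{1-j}, \label{eq:cum-crude}\\
\|\kappa_{2j}\|&\le e\,j^j(m^2j^4)^{j-1}\,N^{j/2}D^{1-j}\qquad\text{if }D\ge m^2j^4. \label{eq:cum-poly}
\end{align}
For $j\ge2$, we also note that $N^{j/2}D^{1-j}\le(N/D)^{j-1}$.

\begin{proposition}[Diagram formula]\label{prop:diagram}
The tensor $\E[\cH_{r_1}(T)\otimes\cdots\otimes\cH_{r_t}(T)]$ is a sum over partitions of its $r_1+\cdots+r_t$ positions. The allowed partitions have all blocks of even size and no block of size two inside a single factor. Each contributes the tensor product of the cumulants $\kappa_{|B|}$ over its blocks $B$, where $\kappa_2=I_N$.
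\end{proposition}
\begin{proof}
Let $\psi$ be the formal cumulant generating function of $T$. The generating function of these tensors is $\exp(\psi(\sum_it_i)-\sum_i\|t_i\|^2/2)$. The subtracted terms cancel exactly the blocks of size two that lie inside one factor.
\end{proof}

The next bound is a special case of the control of low-degree divergences by cumulants in~\cite[Section~4]{DK}.

\begin{proposition}[Comparison of polynomials]\label{prop:compare}
Suppose that $\|\kappa_r\|\le\kappa$ for $3\le r\le16$. Then every polynomial $F$ of degree at most $16$ satisfies
\[
|\E_\P F-\E_\Q F|\le C(\kappa+\kappa^4)\|F\|_{L^2(\Q)}.
\]
\end{proposition}
\begin{proof}
Expand $F=\sum_r\langle\E_\Q\nabla^rF,\cH_r\rangle/r!$ and bound the coefficients by~\eqref{eq:bessel}. For $1\le r\le16$, Proposition~\ref{prop:diagram} writes $\E\cH_r(T)$ as a sum of boundedly many products of between one and four cumulants, each of order at least four.
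\end{proof}

\section{Proofs of main results}

\subsection{Statistical lower bounds from Hellinger distances}

Throughout this section we work in the setting of Theorem~\ref{thm:measurements}. Write $q=k/p$, $\Pi=I_p\otimes\Pi'$, and $\eps=k/D$. Let $\cG$ be the $\sigma$-algebra generated by $G_2,\dots,G_m$. The $p$ slices of $T$ are copies of the network $T'$ in which $n_1$ is replaced by $n_1/p$. We write $P'_\sigma$ for the tensor of a configuration in that network. Given $\cG$, the slices are i.i.d.\ Gaussian vectors, so
\[
\Law(\Pi T\mid\cG)=\mathcal N(0,I_p\otimes\Sigma),\qquad\Sigma\coloneqq\Pi'\,\E[T'T'^\top\mid\cG]\,\Pi'.
\]
We regard $\Sigma$ as an operator on the $q$-dimensional space $\cV'$.

\subsubsection{Overview}

We add a very small amount of Gaussian noise to $\Pi T$, obtaining a vector $Y$ with a smooth density. The square root of its Fisher information relative to the standard Gaussian is the best constant $\eta$ in
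\begin{equation}\label{eq:stein}
|\mathcal E(f)|\le\eta\,\|f(Y)\|_{L^2},\qquad\mathcal E(f)\coloneqq\E\big[\langle Y,f(Y)\rangle-\operatorname{div}f(Y)\big],
\end{equation}
where $f$ ranges over $C_c^\infty(\cV;\cV)$. The Gaussian logarithmic Sobolev inequality~\cite{Gross} bounds the relative entropy by $\eta^2/2$, so the Hellinger distance is at most $\eta$.

To estimate $\eta$, we expand $\mathcal E(f)$ by Gaussian integration by parts. We choose the order of the integrations so that no coefficient involves $G_1$. This has two benefits. First, the derivatives of $f$ can then be removed using the conditional Gaussian law of $Y$. For this we only need $\Sigma$ to be near the identity in operator norm, which is much weaker than closeness in Frobenius norm. Second, the squared norm of the remainder gains a factor $1/p$ for every two orders of the expansion. For the full tensor, this gain lets us stop at an order that does not depend on $N$, and so avoids logarithmic losses.

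\subsubsection{Conditional covariance estimate}

\begin{lemma}\label{lem:covariance}
Let $s\ge2$ be even, and suppose that $D\ge m^2s^4q$. Then
\[
\Pr\big[\|\Sigma-I\|_{\op}>1/2\big]\le q\,\Big(\frac{11m^2s^6q}D\Big)^{s/2}.
\]
\end{lemma}
\begin{proof}
On $[2s]$, consider the pairings
\[
\alpha=\{\{1,2\},\{3,4\},\dots,\{2s-1,2s\}\},\qquad\omega=\{\{2,3\},\{4,5\},\dots,\{2s,1\}\}.
\]
As in~\eqref{eq:wick}, the expectation of $\E[T'\otimes T'\mid\cG]^{\otimes s}$ is the sum of $w(\sigma)P'_\sigma$ over configurations with $\sigma_1=\alpha$. A component of size two is a pair of $\alpha$, and it contributes an identity matrix with weight one. By inclusion--exclusion, subtracting the identity from each factor deletes exactly the configurations having such a component. Thus
\[
\E\tr\big((\Sigma-I)^s\big)=\sum_\sigma w(\sigma)\Big\langle P'_\sigma,\bigotimes_{\{x,y\}\in\omega}\Pi'\Big\rangle,
\]
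where the sum is over $\sigma$ with $\sigma_1=\alpha$ and all components of size at least four. In particular, $\ell\coloneqq\comp(\sigma)\le s/2$.

We claim that the inner product has absolute value at most $q^{s-\ell+1}$. Since $\alpha\cup\omega$ is connected, some $\ell-1$ pairs of $\omega$ join the components of $\sigma$ into a tree. On each of the other $s-\ell+1$ pairs, expand $\Pi'=\sum_{t=1}^qu_t\otimes u_t$ in an orthonormal basis of $\cV'$. By~\eqref{eq:contraction}, if the tensor of a component is contracted with vectors of norm at most one in all positions but one, the result is a vector of norm at most one. Applying $\Pi'$ does not increase this norm. Removing the leaves of the tree one at a time, we see that each of the $q^{s-\ell+1}$ terms has absolute value at most one. This proves the claim.

Lemma~\ref{lem:sum} now gives
\[
\E\tr\big((\Sigma-I)^s\big)\le\sum_{\ell=1}^{s/2}e\,s^sq\Big(\frac{m^2s^4q}D\Big)^{s-\ell}\le q\Big(\frac{e\,m^2s^6q}D\Big)^{s/2},
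\]
where we used $e\cdot s/2\le e^{s/2}$. The result follows from Markov's inequality, since $4e<11$.
\end{proof}

\subsubsection{Diagram expansion of Stein's identity}

For $\delta\in(0,1)$, set $\gamma=\sqrt{1-\delta^2}$ and $Y=\gamma\Pi T+\delta Z$, where $Z\sim\mathcal N(0,I_\cV)$ is independent of the network.

\begin{lemma}\label{lem:expansion}
Let $K=4h$, and suppose that $D\ge m^2K^4$. There are $\cG$-measurable tensors $R_j\in\cV^{\otimes2j}$, whose entries are polynomials of degree at most $mK$ in $G_2,\dots,G_m$, such that for all $f\in C_c^\infty(\cV;\cV)$,
\[
\mathcal E(f)=\sum_{j=2}^{K/2}\gamma^{2j}\,\E\langle R_j,\nabla^{2j-1}f(Y)\rangle.
\]
They satisfy $(\E\|R_j\|^2)^{1/2}\le(Cm^2j^6\eps)^{j-1}$.
\end{lemma}
\begin{proof}
A \emph{diagram of order $r$} is a tuple $\pi=(\pi_v)_{v\in[m]}$ of partial matchings of $[r]$. It defines a random tensor $X_\pi\in(\R^N)^{\otimes r}$ as follows. Expand the product $T_{i^1}\cdots T_{i^r}$ using Definition~\ref{def:network}. For each $\{x,y\}\in\pi_v$, replace the factors $G_v(\xi^x)G_v(\xi^y)$ from copies $x$ and $y$ by $\mathbf 1\{\xi^x=\xi^y\}$, where $\xi^x$ and $\xi^y$ are their full indices. Call a slot $(x,v)$ \emph{free} if $x$ is unmatched in $\pi_v$, and set
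\[
\val(\pi)\coloneqq\gamma^r\,\E\langle\Pi^{\otimes r}X_\pi,\nabla^{r-1}f(Y)\rangle.
\]
Integrate by parts in the Gaussian factor at a free slot $(x,v)$. The derivative falls either on another free factor at $v$ or on $\nabla^{r-1}f(Y)$. Hence
\begin{equation}\label{eq:recursion}
\val(\pi)=\sum_{y\ne x:\ (y,v)\text{ free}}\val(\pi^y)+\val(\pi^{r+1}),
\end{equation}
where $\pi^y$ is obtained by adding $\{x,y\}$ to $\pi_v$. The last diagram has order $r+1$.

Start from the diagram of order one, whose value is $\gamma\E\langle\Pi T,f(Y)\rangle$. Apply~\eqref{eq:recursion} repeatedly, using a free slot at vertex $1$ if there is one, and the lexicographically first free slot otherwise. Stop at a diagram if it has order $K$ or has no free slots. The process terminates, since each step raises the order or lowers the number of free slots. The terminal diagrams have the following properties.
\begin{enumerate}
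\item Each is connected, because every new copy is matched with an older one.
\item Each has even order and $\pi_1=\{\{1,2\},\{3,4\},\dots\}$. Indeed, at odd order $r$ the only free slot at vertex $1$ is $(r,1)$, and the next step must match it with $r+1$. In particular, $X_\pi$ is $\cG$-measurable.
\item Two different terminal diagrams give different partners to some slot, namely the slot at which their histories diverge.
\end{enumerate}
Let $R_j$ be the sum of $\Pi^{\otimes2j}X_\pi$ over the terminal diagrams of order $2j$. The only terminal diagram of order two has $X_\pi=I_N$ and value $\gamma^2\E\operatorname{div}f(Y)$. Since also $\delta\E\langle Z,f(Y)\rangle=\delta^2\E\operatorname{div}f(Y)$, the stated expansion follows.

For $2\le j<K/2$, the terminal diagrams are distinct connected configurations, with $X_\pi=w(\pi)P_\pi$. By~\eqref{eq:contraction} and Lemma~\ref{lem:sum},
\[
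\|R_j\|\le k^{j/2}\,e\,j^j(m^2j^4/D)^{j-1}\le(Cm^2j^6\eps)^{j-1},
\]
where we used $j\le2(j-1)$.

For $j=K/2$, let $\Omega$ consist of two copies of $[K]$, and let $\iota$ pair each element with its copy. Applying Wick's formula to the free slots gives
\[
\E\|R_{K/2}\|^2=\sum_{\pi,\pi'}\ \sum_{\sigma\supseteq\pi\sqcup\pi'}w(\sigma)\Big\langle P_\sigma,\bigotimes_{\{x,y\}\in\iota}\Pi\Big\rangle,
\]
where $\pi$ and $\pi'$ are terminal diagrams of order $K$, and $\sigma$ is a configuration on $\Omega$. By the third property each $\sigma$ occurs at most once, and by the first it has $\comp(\sigma)\le2$. By the second, the factor $I_p$ of $\Pi$ contributes $p^{\loops(\sigma_1,\iota)}=p^{K/2}$ to the inner product. The factor $\Pi'$ contributes at most $q^K$ in absolute value, as we see by expanding it in a basis and using~\eqref{eq:contraction}. So, by Lemma~\ref{lem:sum},
\[
\E\|R_{K/2}\|^2\le p^{K/2}q^K\,e\,K^K\Big(\frac{m^2K^4}D\Big)^{K-2}=\frac{k^2}{p^{K/2}}\,e\,K^K(m^2K^4\eps)^{K-2}.
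\]
We have $k^2\le(2p)^{2h}=(2p)^{K/2}$, so the first factor on the right is at most $2^{K/2}$. Taking square roots gives the required bound.
\end{proof}

\subsubsection{Linear measurements: Proof of Theorem~\ref{thm:measurements}}

\begin{proof}
Take $K=4h$, $s=8mhK$, and $\delta^2=\eps/\sqrt k$. Choosing the constant in the hypothesis large enough, we may assume that $\sqrt\eps$ is smaller than any fixed inverse polynomial in $m$ and $h$. In particular, the conditions on $D$ in Lemmas~\ref{lem:covariance} and~\ref{lem:expansion} hold, $22m^2s^6\eps\le\sqrt\eps$, and $\eps\le1/9$.

Let $\mathcal B$ be the event that $\|\Sigma-I\|_{\op}>1/2$. Since $q/D=\eps/p$ and $k\le(2p)^h$, Lemma~\ref{lem:covariance} gives
\begin{equation}\label{eq:bad}
\Pr[\mathcal B]\le k\Big(\frac{\sqrt\eps}{2p}\Big)^{4mhK}\le k^{-K}\eps^{2mK}\le9^{-mK}\delta^{4K}.
\end{equation}

Given $\cG$, the vector $Y$ is centered Gaussian with covariance $\Gamma=\gamma^2I_p\otimes\Sigma+\delta^2I$. Write $\lambda=\|\Gamma^{-1}\|_{\op}$. We always have $\lambda\le\delta^{-2}$, and outside $\mathcal B$ we have $\lambda\le2$. Applying~\eqref{eq:bessel} to $z\mapsto f(\Gamma^{1/2}z)$ gives
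\[
\big\|\E[\nabla^rf(Y)\mid\cG]\big\|^2\le r!\,\lambda^r\,\E\big[\|f(Y)\|^2\mid\cG\big].
\]
Hypercontractivity for each entry and the triangle inequality give $(\E\|R_j\|^4)^{1/2}\le3^{mK}\E\|R_j\|^2$. For $r\le K$, the Cauchy--Schwarz inequality and~\eqref{eq:bad} then give
\[
\E\big[\lambda^r\|R_j\|^2\big]\le\Big(2^r+\delta^{-2K}3^{mK}\Pr[\mathcal B]^{1/2}\Big)\E\|R_j\|^2\le(2^r+1)\,\E\|R_j\|^2.
\]
We insert these two estimates in Lemma~\ref{lem:expansion}. By the Cauchy--Schwarz inequality again, \eqref{eq:stein} holds with
\[
\eta\le\sum_{j=2}^{K/2}2^j\sqrt{(2j-1)!}\,(Cm^2j^6\eps)^{j-1}\le\sum_{j=2}^{K/2}(Cm^2j^8\eps)^{j-1}.
\]
We may assume that $Cm^2K^8\eps\le\sqrt\eps$, so the terms with $j\ge3$ sum to at most $2\eps$. Therefore $\dH(\Law(Y),\mathcal N(0,I_\cV))\le\eta\le Cm^2\eps$.

It remains to remove the noise. The matrices $\Gamma$ and $I_p\otimes\Sigma$ commute. Outside $\mathcal B$, the ratios of their corresponding eigenvalues have the form $1+x_i$ with $|x_i|\le\delta^2$. The relative entropy between the two conditional Gaussian laws is then
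\[
\frac12\sum_{i=1}^k\big(x_i-\log(1+x_i)\big)\le k\delta^4=\eps^2.
\]
By convexity and~\eqref{eq:bad}, $\dH(\Law(Y),\Law(\Pi T))^2\le\eps^2+2\Pr[\mathcal B]\le3\eps^2$. The triangle inequality completes the proof.
\end{proof}

\subsubsection{Full networks: Proof of Theorem~\ref{thm:upper}}

\begin{proof}
Relabel the vertices so that $n_1$ is the largest open dimension. Then $\cV=\R^N$ has multiplicity $p=n_1$, and $N\le p^m$. Theorem~\ref{thm:measurements} with $h=m$ gives the claim when $N/D$ is less than a fixed negative power of $m$. Otherwise the claim follows from $\dH\le\sqrt2$, after increasing $C$.
\end{proof}

\subsection{Computational upper bounds from quartic polynomials}

We now write $\eps=N/D$. Decreasing an open dimension $n_v\ge2$ by one replaces $T$ by a subarray. This leaves $D$ unchanged, divides $N$ by at most two, and does not increase the TV distance. We call a sequence of such steps a \emph{restriction}.

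\subsubsection{The four-cycle statistic}

Let $\tau$ be the configuration on $[4]$ with $\tau_v=\{\{1,2\},\{3,4\}\}$ for $v\in A$ and $\tau_v=\{\{1,4\},\{2,3\}\}$ for $v\notin A$. It is connected, with $w(\tau)=1/d(A)$ and $\|P_\tau\|=N$. Expanding $\cH_4$ shows that the statistic~\eqref{eq:U} is
\[
U(y)=\langle P_\tau,\cH_4(y)\rangle/N.
\]
Hence $\E_\Q U=0$, $\E_\Q U^2\le24$, and $\E_\Q U^8\le C$. All of the tensors $P_\sigma$ have nonnegative entries, so Proposition~\ref{prop:diagram} and~\eqref{eq:wick} give
\begin{equation}\label{eq:mean}
\E_\P U=\frac{\langle P_\tau,\kappa_4\rangle}N\ge N\sum_{\substack{\comp(\sigma)=1\\P_\sigma=P_\tau}}w(\sigma)\ge\eps.
\end{equation}
The next lemma converts a shift of the mean into a TV distance of the same order, provided that the Hellinger distance also has that order.

\begin{lemma}\label{lem:truncation}
If $\E_\P U-\E_\Q U\ge\mu>0$ and $\E_\P U^4,\E_\Q U^4\le M^2$, then
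\[
\TV(\P,\Q)\ge\frac{\mu^2}{16M\,\dH(\P,\Q)}.
\]
\end{lemma}
\begin{proof}
Let $f$ and $g$ be densities of $\P$ and $\Q$ with respect to a common measure. For $t>0$, the Cauchy--Schwarz inequality gives
\[
\int_{|U|>t}|U|\,|f-g|\le\dH(\P,\Q)\Big(2\int_{|U|>t}U^2(f+g)\Big)^{1/2}\le\frac{2M\dH(\P,\Q)}t.
\]
Thus $\mu\le2t\,\TV(\P,\Q)+2M\dH(\P,\Q)/t$. Take $t=4M\dH(\P,\Q)/\mu$.
\end{proof}

\subsubsection{General networks: Proof of Theorem~\ref{thm:lower}}\label{sec:pf-lower}

\begin{proof}
For the first part, if $\eps>1$ we restrict until $1/2<\eps\le1$. So it suffices to treat $\eps\le1$. By~\eqref{eq:cum-crude} and Proposition~\ref{prop:compare}, $\E_\P U^4\le C_m$. By Theorem~\ref{thm:upper}, $\dH(\P,\Q)\le C_m\eps$. The claim follows from~\eqref{eq:mean} and Lemma~\ref{lem:truncation}.

For the second part, Chebyshev's inequality gives $\Q[|U|>\sqrt\eps]\le24/\eps$. The Carbery--Wright inequality~\cite[Theorem~8]{CW} states that a nonzero polynomial $F$ of degree at most $r$ in Gaussian variables satisfies $\Pr[|F|\le t\|F\|_{L^2}]\le Crt^{1/r}$. The polynomial $U(T)$ has degree at most $4m$, and its $L^2$ norm is at least $\eps$ by~\eqref{eq:mean}. Hence $\P[|U|\le\sqrt\eps]\le Cm\eps^{-1/(8m)}$.

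For the third part, let $L=Cm^6\ge1$ bound the prefactors in~\eqref{eq:cum-poly} for $j\le4$. Put $\Lambda=L/\rho$, where $\rho>0$ is a sufficiently small absolute constant. By hypothesis we may assume that $D\ge2\Lambda^2$ and $\eps\ge\Lambda^2$. Restrict until $\Lambda^2\le\eps\le2\Lambda^2$. If now $\min\{a,b\}<\Lambda$, restrict further until the smaller side has dimension one. Replacing $A$ by its complement if necessary, we arrive at
\[
\Lambda\le\eps\le2\Lambda^2,\qquad\Lambda^2\le N\le D^2,\qquad\text{and either }\min\{a,b\}\ge\Lambda\text{ or }b=1.
\]
By~\eqref{eq:cum-poly}, the norms of $\kappa_4$, $\kappa_6$, and $\kappa_8$ are all at most $L\eps$. In both cases we apply Proposition~\ref{prop:diagram} with eight positions, and contract the result with tensors of unit norm. By Proposition~\ref{prop:contraction}, a partition with at most one block of size greater than two contributes at most $L\eps\le\rho\eps^2$ in absolute value. Only the partitions into two blocks of size four need separate treatment.

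\emph{Case 1: $\min\{a,b\}\ge\Lambda$.} In the expansion of $\E_\P U^2$, the partition whose blocks are the two factors contributes $(\E_\P U)^2$. Any other partition into two blocks of size four contributes $\tr(X^\top K_1X'K_2^\top)$. Here $K_1$ and $K_2$ are flattenings of $\kappa_4$, while $X$ and $X'$ are flattenings of $P_\tau/N$ along nonempty proper subsets of $[4]$. The tensor $P_\tau/N$ is a product of four matrices $I_a/\sqrt a$ or $I_b/\sqrt b$, placed on the edges of a four-cycle, and each such flattening cuts at least two edges. Hence $\|X\|_{\op},\|X'\|_{\op}\le1/\Lambda$, and the contribution is at most $(L\eps/\Lambda)^2\le\rho\eps^2$.

It follows that $\Var_\P U\le C\rho\eps^2$. By~\eqref{eq:mean} and Chebyshev's inequality, the event $\{U\ge\eps/2\}$ has probability at least $1-C\rho$ under $\P$ and at most $C\rho$ under $\Q$.

\emph{Case 2: $b=1$.} Here we use
\[
W(y)\coloneqq(\|y\|^2-N)/\sqrt N=\langle I_N/\sqrt N,\cH_2(y)\rangle.
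\]
Since $P_\tau=I_N\otimes I_N$, equation~\eqref{eq:mean} gives $V\coloneqq\E_\P W^2=2+\E_\P U\ge\eps$. In the expansion of $\E_\P W^4$, the partitions that separate the four factors into two groups of two contribute $3V^2$ in total. Any other partition into two blocks of size four splits at least two of the factors. Each split factor acts between the two copies of $\kappa_4$ as $I_N/\sqrt N$, so the contribution is at most $(L\eps)^2/N\le\rho\eps^2$.

It follows that $\E_\P W^4\le(3+C\rho)V^2$. For small $\rho$, the Paley--Zygmund and Markov inequalities give
\[
\P[W^2\ge V/20]\ge\frac{0.95^2}{3+C\rho}\ge0.29,\qquad\Q[W^2\ge V/20]\le\frac{40}\eps\le0.04.\qedhere
\]
\end{proof}

\begin{remark}[Optimality of the factor $m^2$]
Take a ring on $m\ge3$ vertices with equal bonds and with $n_v=1$ for all $v\ne1$. It has $\binom m2$ minimum cuts $A\ni1$, and they all give the same tensor $P_\tau$. So $\E_\P U\ge\binom m2\eps$ by~\eqref{eq:mean}. If $\eps\le m^{-C}$, then $\E_\P U^4\le C$ by~\eqref{eq:cum-poly} and Proposition~\ref{prop:compare}. Theorem~\ref{thm:measurements} and Lemma~\ref{lem:truncation} now give $\TV(\P,\Q)\ge cm^2\eps$.
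\end{remark}

\subsubsection{Matrix products: Proof of Theorem~\ref{thm:product}}

\begin{proof}
The product is the network on a path with $n_1=p$, $n_m=q$, and all other $n_v=1$. Put $\eps_i=pq/d_i$ and $\eps_*=\sum_i\eps_i$. Let $X_i\in\R^{d_i\times q}$ and $G\in\R^{p\times q}$ be independent standard Gaussian matrices, and set $S_i=(X_i^\top X_i/d_i)^{1/2}$. If $G'$ is an independent standard Gaussian matrix with $d_i$ columns, then given $X_i$ the rows of $G'X_i/\sqrt{d_i}$ are i.i.d.\ with law $\mathcal N(0,S_i^2)$. Applying this from right to left in~\eqref{eq:product} gives
\[
T\stackrel d=GS_1S_2\cdots S_{m-1}.
\]
Moreover, $GS_i$ has the law of a normalized product of two factors with inner dimension $d_i$.

By Theorem~\ref{thm:upper} for two vertices, $GS_i$ is within Hellinger distance $C\eps_i$ of $G$. By data processing, the same bound holds between $GS_iS_{i+1}\cdots S_{m-1}$ and $GS_{i+1}\cdots S_{m-1}$. Summing over $i$ gives
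\begin{equation}\label{eq:product-upper}
\dH(\P,\Q)\le C\eps_*,
\end{equation}
which proves the upper bound.

For the lower bound, suppose first that $\eps_*\le1$. The cuts $A=\{1,\dots,i\}$ all give the same tensor $P_\tau$, and their configurations have weights $1/d_i$. Hence $\E_\P U\ge\eps_*$ by~\eqref{eq:mean}.

To bound the fourth moment, let $F$ be a nonnegative polynomial of degree at most $16$. Then $y\mapsto\E F(yS_i)$ is again such a polynomial. Proposition~\ref{prop:compare} and~\eqref{eq:cum-crude}, applied with two vertices, give
\[
\E F(GS_i)\le\E_\Q F+C\eps_i\|F\|_{L^2(\Q)}\le(1+C\eps_i)\,\E_\Q F,
\]
where the last step uses the equivalence of the $L^1$ and $L^2$ norms. Start from $F=U^4$ and apply this for $i=m-1,\dots,1$. We obtain $\E_\P U^4\le e^{C\eps_*}\E_\Q U^4\le C$. Lemma~\ref{lem:truncation} and~\eqref{eq:product-upper} now give $\TV(\P,\Q)\ge c\eps_*$.

If $\eps_*>1$ and $\sum_i1/d_i\le1$, we restrict until $1/2<\eps_*\le1$ and use the previous case.

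Finally, suppose that $\sum_i1/d_i>1$. The entry $T_{11}$ has the law of $g\prod_i\sqrt{\xi_i}$, where $g\sim\mathcal N(0,1)$ and the $\xi_i\sim\chi^2_{d_i}/d_i$ are independent. By the Cauchy--Schwarz inequality and the equivalence of norms,
\[
2\big(1-\E\sqrt{\xi_i}\big)=\E\big(\sqrt{\xi_i}-1\big)^2\ge\frac{(\E|\xi_i-1|)^2}{\E(\sqrt{\xi_i}+1)^2}\ge\frac c{d_i}.
\]
Therefore $\E|T_{11}|\le e^{-c}\,\E|g|$. Both variables have second moment one, so another application of the Cauchy--Schwarz inequality gives $\E|g|-\E|T_{11}|\le2\sqrt{\TV(\P,\Q)}$. Thus $\TV(\P,\Q)\ge c$.
\end{proof}

\end{document}
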